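# Non-Markovianity measures for arbitrarily many qubits: quantization, divergence and additivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the trace-distance and mutual-information measures of non-Markovianity behave for $n$ independent copies of an open system. For every dynamics whose maps are ordered by noise, including qubit dephasing and amplitude damping, the trace-distance measure tends to an integer or to infinity. The limit counts revivals and is independent of their size. It equals $\lceil (s-2)/4\rceil$ for a reservoir with Ohmicity parameter $s$. The measure grows logarithmically for a resonant Lorentzian reservoir, and as a power of $n$ for qubit pairs sharing a dephasing bath. For general master equations we give a single-copy criterion for divergence. It is met by the eternally non-Markovian evolution, whose single-copy measure is zero. The mutual-information measure, in contrast, is exactly additive for all ordered dynamics.

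## I. Introduction

Memory effects are usually quantified for a single qubit, while the devices in which they matter contain many. The standard measures are those of Rivas, Huelga and Plenio (RHP) [1], Breuer, Laine and Piilo (BLP) [2], Luo, Fu and Song (LFS) [3], and Bylicka, Chruściński and Maniscalco (BCM) [4]. Addis, Bylicka, Chruściński and Maniscalco [5] compared them for one and two qubits. For independent reservoirs they found numerically that the LFS measure doubles. The BLP measure followed no common rule: depending on the spectrum, it was unchanged, subadditive or superadditive. Related results appear in Refs. [6, 7], and Ref. [7] shows that the LFS measure is at least additive.

Later work showed that a second copy can activate a backflow of information that is absent for one copy [8, 9]. The processing of several copies has also been proposed as a way to strengthen a revival [10]. To our knowledge, neither the large-$n$ value of the BLP measure nor its growth law has been determined for any of these models. The obstacle is the optimization over pairs of states in a space of exponentially large dimension.

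We solve this optimization asymptotically by reading a revival as a wiretap problem [11–13]. The system at the later time plays the receiver, and the system at the earlier time plays the eavesdropper. A wiretap code then gives two states that become almost identical and afterwards almost orthogonal. Such pairs can be combined by two operations from the polarization lemma of complexity theory [14, 15], and a counting argument shows that the result is optimal.

Section II fixes the definitions and Sec. III states the general results. Sections IV and V treat dephasing and amplitude damping, and Sec. VI compares the measures. The longer proofs are in the Appendix.

## II. Non-Markovianity measures

A dynamics is a family of channels $\Phi_t$ on a finite-dimensional system, with $\Phi_0=\mathrm{id}$, observed in a window $0\le t\le T$. We allow $T=\infty$ and use natural logarithms. We write $\Phi_t\preceq\Phi_{t'}$ if $\Phi_t=\Lambda\Phi_{t'}$ for some channel $\Lambda$. The dynamics is *divisible* if this holds whenever $t\ge t'$.

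The total increase of a function $f$ is

$$\mathrm{Var}^+f=\sup_{t_0<\dots<t_m}\sum_i\max\{f(t_{i+1})-f(t_i),0\}.$$

For absolutely continuous $f$ this is the usual integral $\int_{\dot f>0}\dot f\,dt$.

### A. Breuer, Laine, Piilo measure

For $n$ copies the measure is

$$B_n=\sup_{\rho,\sigma}\mathrm{Var}^+D_t,\qquad D_t=\tfrac12\|\Phi_t^{\otimes n}(\rho-\sigma)\|_1 .$$

Appending a copy in a fixed state leaves $D_t$ unchanged. Hence $B_n$ is nondecreasing and has a limit $B_\infty\in[0,\infty]$.

### B. Luo, Fu, Song measure

The measure $\mathcal N_{\rm LFS}$ is the supremum of $\mathrm{Var}^+I_t$, where $I_t$ is the mutual information between the system and an inert ancilla. The supremum runs over all finite ancillas and all joint initial states. Its restriction to pure joint states is the measure $\mathcal N_{\rm I}$ of Ref. [5].

### C. Divisibility and capacity measures

The RHP measure integrates the negative part of the decay rates. The BCM measures $\mathcal N_{\rm Q}$ and $\mathcal N_{\rm C}$ are the total increases of the quantum capacity $Q$ and of the entanglement-assisted capacity. All three are known to be additive for independent dephasing and amplitude damping [4, 5].

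## III. Properties of the measures for many copies

*1) Quantization*

The *revival number* $\nu$ is the supremum of the integers $k$ for which there are times $a_1<b_1<\dots<a_k<b_k$ with

$$\Phi_{b_j}\not\preceq\Phi_{a_i}\quad\text{for all }i,j. \tag{1}$$

It vanishes exactly for divisible dynamics.

We write $\Phi_b\triangleright\Phi_a$ if, for every $\epsilon>0$, some pair of states on some number of copies has $D_b\ge1-\epsilon$ and $D_a\le\epsilon$. When $a<b$ we call this a *perfect revival*.

A dynamics is *ordered* if any two of its maps are comparable under $\preceq$. Examples in any dimension are the maps $e^{\Gamma(t)\mathcal L}$, with $\mathcal L$ a Lindblad generator and $\Gamma\ge0$ arbitrary, followed by any time-dependent unitary.

**Theorem 1.**

(a) For every dynamics and every $n$, $B_n\le\nu$.

(b) If $a_1<b_1<\dots<a_k<b_k$ and $\Phi_{b_j}\triangleright\Phi_{a_i}$ for all $i,j$, then $B_\infty\ge k$.

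(c) For every ordered dynamics, $B_\infty=\nu$.

The proof is in Appendix A.

Often a single parameter $q(t)$ fixes the order, so that $\Phi_t\preceq\Phi_{t'}$ exactly when $q(t)\le q(t')$. Let $u(\theta)$ be the number of times $q$ passes from below $\theta$ to above $\theta$. Condition (1) says that one level separates all the $q(a_i)$ from all the $q(b_j)$. Therefore

$$B_\infty=\sup_\theta u(\theta). \tag{2}$$

*2) General master equations*

Now let $\dot\Phi_t=\mathcal L_t\Phi_t$, with a continuous generator

$$\mathcal L_t\rho=-i[H,\rho]+\sum_k\gamma_k\Big(V_k\rho V_k^\dagger-\tfrac12\{V_k^\dagger V_k,\rho\}\Big).$$

All coefficients may depend on time, and the rates may have either sign. The maps $\Phi_t$ are then invertible. For a state $\rho$ and an observable $Y$ of one copy together with a finite ancilla, put $\rho_t=(\Phi_t\otimes\mathrm{id})\rho$ and

$$\mathcal F_t(\rho,Y)=\sum_k\gamma_k(t)\,\mathrm{tr}\big\{\rho_t[V_k,Y]^\dagger[V_k,Y]\big\}. \tag{3}$$

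**Theorem 2.**

(a) $B_\infty=0$ if and only if the dynamics is divisible.

(b) If $\mathcal F_t\ge0$ for all $\rho,Y$ and all $t\in[a,b]$, then $D_b^2\le D_a$ for every $n$ and every pair. In particular, $D_b-D_a\le1/4$.

(c) If $Q(\Phi_\tau)>0$ and $\mathcal F_\tau$ takes a negative value, then $\Phi_b\triangleright\Phi_a$ for all $a<b$ close enough to $\tau$. In particular, $B_\infty\ge1$.

(d) If $Q(\Phi_\tau)>0$ and $\mathcal F_\tau$ takes both signs, then $B_\infty=\infty$.

The proof is in Appendix B. As long as the quantum capacity is positive, (b) and (c) show that perfect revivals exist exactly when $\mathcal F$ becomes negative.

Part (a) is a short consequence of Ref. [8]. When $Y$ is a symmetric logarithmic derivative, $-\mathcal F$ is the Fisher-information flow of Ref. [16]. The condition $\mathcal F\ge0$ is an infinitesimal form of the complete observable shadowing of Zhu and Wang [17], and (b) adapts an estimation argument of Hirche [18]. Parts (c) and (d) require the converse step, from a failure of shadowing to a wiretap code, which we prove.

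As an example, take the eternally non-Markovian evolution [19],

$$\mathcal L_t\rho=\tfrac12\sum_{k=1}^3\gamma_k(\sigma_k\rho\sigma_k-\rho),\qquad(\gamma_1,\gamma_2,\gamma_3)=(1,1,-\tanh t).$$

It has $B_1=0$ [8]. Its Pauli probabilities are $p_0=(1+e^{-2t})/2$, $p_1=p_2=\frac12p_0\tanh t$ and $p_3=0$. Let $\Pi_j=\sigma_j\Pi_0\sigma_j$ be the Bell projectors, and choose $\rho=\Pi_0$ and $Y=y\Pi_0+\Pi_3$. Since $[\sigma_k,Y]^\dagger[\sigma_k,Y]=(Y-\sigma_kY\sigma_k)^2$,

$$\mathcal F_t=\tfrac12p_0\big[2y^2-(1-y)^2\tanh t\big]+p_1(1+y^2)=p_0\,y\,(y+\tanh t).$$

This takes both signs for every $t>0$, and $Q(\Phi_t)>0$ for small $t$. Hence **$B_\infty=\infty$ in every window, however short**. The superactivation found for two copies in Refs. [8, 9] is unbounded.

*3) Additivity of the LFS measure*

**Theorem 3.** For every ordered dynamics and every $n$,

$$\mathcal N_{\rm LFS}(\Phi^{\otimes n})=\mathcal N_{\rm I}(\Phi^{\otimes n})=n\,\mathcal N_{\rm I}(\Phi).$$

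The proof, in Appendix C, applies to each time step the entropy inequality behind the additivity theorem of Qi, Sharma and Wilde [20].

## IV. Pure dephasing dynamics

### A. Independent environments: the model

Each qubit evolves by

$$\Phi_t\rho=(1-p)\rho+p\,\sigma_z\rho\sigma_z,\qquad p=\frac{1-q}2,\quad q=e^{-\Gamma(t)}.$$

We take $q$ continuous and piecewise monotone. The dynamics is ordered by $q$. Its quantum capacity is $Q(q)=\ln2-H_2(p)$, where $H_2$ is the binary entropy.

For the Ohmic spectrum $J(\omega)=\omega^se^{-\omega}$ at zero temperature, in units of the cutoff frequency, Ref. [5] gives

$$\Gamma=\kappa\big[1-\cos^{s-1}\!\varphi\,\cos((s-1)\varphi)\big],\qquad\varphi=\arctan t. \tag{4}$$

Here $\kappa=2\tilde\Gamma(s-1)$, with $\tilde\Gamma$ Euler's function, and the case $s=1$ is understood as a limit. The rate $\dot\Gamma$ is a positive multiple of

$$\mathrm{Im}(1-it)^{-s}=\cos^s\!\varphi\,\sin s\varphi .$$

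### B. Independent environments: the measures

*BLP measure: the limit*

Let $T=\infty$. For $s\le2$ the dynamics is divisible. For $s>2$, the function $\Gamma$ starts to decrease at each $\varphi=(2i-1)\pi/s<\pi/2$, where it equals $\kappa(1+\cos^s\varphi)$. The decrease ends either at $\varphi=2i\pi/s$, with value $\kappa(1-\cos^s\varphi)$, or at $t=\infty$, with value $\kappa$.

Every such interval therefore crosses a level slightly above $\kappa$. Counting the intervals and using Eq. (2),

$$\boxed{B_\infty=\Big\lceil\frac{s-2}{4}\Big\rceil}\qquad(s>0). \tag{5}$$

The result does not depend on the coupling strength. The single-qubit measure peaks near $s=3$ and then decays [5], whereas the many-qubit measure is an increasing staircase.

*BLP measure: finite $n$*

**Proposition 1.** For any dephasing function $\Gamma(t)$:

(i) $B_n\le\sqrt n\int_0^1u(\theta)(1-\theta^2)^{-1/2}d\theta$.

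(ii) If $Q(q(t))$ passes $k$ times from at most $R-\Delta$ to at least $R+\Delta$, with $\Delta>0$, then $B_n\ge k\,[1-16/(n\Delta^2)]$.

(iii) If $q\le\sqrt2-1$ whenever $q$ increases, then $B_2=B_1$ and $B_3\ge3(\sqrt2-1)B_1$.

The proof is in Appendix D. For a single revival of small height $\delta$ at a fixed $q\in(0,1)$, parts (i) and (ii) show that of order $\delta^{-2}$ qubits are necessary and sufficient to reach $B_n\ge1/2$.

Part (iii) covers the whole family (4). Its hypothesis is that $\Gamma\ge\ln(1+\sqrt2)\approx0.88$ during revivals. For $2<s\le4$ we have $\Gamma\ge\kappa>1.7$ there. For $s>4$ we have $\kappa\ge2(s-2)$ and

$$1-\cos^s(2\pi/s)\ge1-e^{-2\pi^2/s}\ge2/s,$$

so $\Gamma\ge2$. This proves the equality $B_2=B_1$ observed numerically in Ref. [5]. It also shows that the equality fails from three qubits on, since $3(\sqrt2-1)>1.24$.

*LFS measure*

Theorem 3 gives additivity. In an interval where $q$ rises, the gain in mutual information is a concave function of the input state (Appendix C). It is also invariant under Pauli conjugation, so the maximally mixed input is optimal. That input has $I_t=\ln2+Q$, and hence

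$$\mathcal N_{\rm LFS}(\Phi^{\otimes n})=n\int u(\theta)\,dQ(\theta).$$

### C. Common environment: the model

Here one copy is a pair of qubits sharing a reservoir, with transit time $t_s>0$. The map of Ref. [5] is the average of the unitary evolutions

$$e^{i(\xi_+S_++\xi_-S_-)},\qquad S_\pm=(\sigma_z^A\mp\sigma_z^B)/2,$$

over independent centred Gaussian variables $\xi_\pm$ of variance $\Gamma_\pm/2$. The decoherence functions are

$$\Gamma_\pm(t)=8\int_0^\infty d\omega\,J(\omega)\frac{1-\cos\omega t}{\omega^2}(1\pm\cos\omega t_s).$$

The subspaces $\mathrm{span}\{|01\rangle,|10\rangle\}$ and $\mathrm{span}\{|00\rangle,|11\rangle\}$ behave as dephasing qubits with $q_+=e^{-\Gamma_+}$ and $q_-=e^{-\Gamma_-}$, respectively.

### D. Common environment: the BLP measure

**Proposition 2.** Let $T<\infty$, and suppose that $\dot\Gamma_+\dot\Gamma_-<0$ at some time in $(0,T)$. Then there are constants $c_1,c_2>0$ such that, for $n$ pairs with $n$ large,

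$$c_1n^{1/3}\le B_n\le c_2n^{1/2}.$$

The proof is in Appendix D.

For the Ohmic class, the hypothesis holds for **every** $s>0$ and $t_s>0$ once $T$ is large enough. To see this, put $g=\dot\Gamma$. The product formula for cosines gives

$$\dot\Gamma_\pm(t)=2g(t)\pm[g(t+t_s)+g(t-t_s)].$$

For $t>1$, the function $g$ is a positive multiple of $t^{-s}\,\mathrm{Im}[e^{i\pi s/2}(1+i/t)^{-s}]$, which has a convergent expansion in $1/t$. Its leading term is $ct^{-\alpha}$ with $c\ne0$, where $\alpha=s+1$ if $s$ is an even integer and $\alpha=s$ otherwise. Consequently

$$\dot\Gamma_+\sim4c\,t^{-\alpha},\qquad\dot\Gamma_-\sim-c\,\alpha(\alpha+1)\,t_s^2\,t^{-\alpha-2},$$

and the two rates have opposite signs at late times. In particular, the Markovian range of $s$ reported in Ref. [5] for a fixed window disappears as the window is extended.

## V. Amplitude damping channel

### A. Independent environments: the model

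The channel multiplies the coherence by $G(t)$ and the excited population by $|G(t)|^2$. Two such channels compose by multiplying their factors $G$, and the trace distance between the evolved states $|0\rangle$ and $|1\rangle$ is $|G|^2$. The dynamics is therefore ordered by $q=|G|$, also at times where $G=0$.

For the resonant Lorentzian spectrum with width $\lambda$ and coupling ratio $r$, the dynamics is divisible when $r\le1/2$. Otherwise [5]

$$G(t)=e^{-\lambda t/2}\Big[\cos\frac{d\lambda t}2+\frac1d\sin\frac{d\lambda t}2\Big],\qquad d=\sqrt{2r-1}.$$

### B. Independent environments: the measures

*BLP measure*

Equation (2) holds for every spectrum, including the photonic band gap of Ref. [5]. In the Lorentzian case each revival starts at a zero of $G$, and the $k$th one peaks at $|G|^2=\eta_k=e^{-2\pi k/d}$. All revivals in a finite window cross a sufficiently low level. Thus $B_\infty$ is the number of zeros of $G$ in $(0,T)$:

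$$B_\infty=\Big\lceil\frac{d\lambda T/2+\arctan d}{\pi}\Big\rceil-1 .$$

For the infinite window we obtain the growth law.

**Proposition 3.** For $r>1/2$, $T=\infty$ and every $n$,

$$\Big|B_n-\frac{\sqrt{2r-1}}{2\pi}\ln n\Big|\le\frac2{1-e^{-\pi/d}} .$$

*Proof.* For any pair, $D_t$ is a nondecreasing function of $|G|$ that vanishes at $G=0$. So $\mathrm{Var}^+D_t$ is the sum of the values of $D_t$ at the peaks. Put $K=(d/2\pi)\ln n$, so that $n\eta_k=e^{2\pi(K-k)/d}$.

At the $k$th peak, every evolved state has overlap at least $(1-\eta_k)^n\ge1-n\eta_k$ with the ground state. It therefore lies within trace distance $\sqrt{n\eta_k}$ of that state, and

$$B_n\le\sum_{k\ge1}\min\{1,2\sqrt{n\eta_k}\}\le K+\frac2{1-e^{-\pi/d}}.$$

The pair $|0\rangle^{\otimes n},|1\rangle^{\otimes n}$ has $D=1-(1-\eta_k)^n\ge1-1/(n\eta_k)$ at the $k$th peak. Summing over $k\le K$ gives $B_n\ge K-1-(1-e^{-2\pi/d})^{-1}$, which implies the stated lower bound. ∎

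*LFS measure*

By Theorem 3 the measure is additive for every spectrum and every $n$. The product inputs found numerically for two qubits in Ref. [5] are optimal in general, even among mixed system–ancilla states.

## VI. Discussion and conclusions

The results for the BLP measure are collected below.

| Dynamics | Behaviour of $B_n$ |
|---|---|
| Any ordered dynamics | tends to $\nu$ |
| Independent Ohmic dephasing, $T=\infty$ | tends to $\lceil(s-2)/4\rceil$ |
| Lorentzian damping, $r>1/2$, $T=\infty$ | $(\sqrt{2r-1}/2\pi)\ln n+O(1)$ |
| Pairs in a common dephasing bath, long finite window | between $c_1n^{1/3}$ and $c_2n^{1/2}$ |
| Eternally non-Markovian evolution | zero for $n=1$, unbounded in $n$ |

For independent dephasing, all the measures are functionals of the crossing number $u$. Per qubit, the RHP measure is $\int u\,d\theta/\theta$, and the LFS and BCM measures equal $\int u\,dQ(\theta)$. The BLP measure is $\int u\,d\theta$ for one qubit and tends to $\sup u$ for many. The other measures thus add up the sizes of revivals, while the BLP measure of a large register counts how often one bit can be hidden and recovered.

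Two questions remain open. We have not determined the exponent in Proposition 2. We also do not know $B_\infty$ for general dynamics that are neither ordered nor covered by Theorem 2(d). In particular, for non-divisible dynamics with $\mathcal F\ge0$ we have shown that $B_\infty>0$ and that no revival exceeds $1/4$, but we do not claim that the limit is an integer.

## Appendix

### A. Proof of Theorem 1

We use the following form of the wiretap coding theorem [12, 13]. Suppose that an input ensemble has strictly larger Holevo information $\chi$ after a channel $\mathcal M$ than after a channel $\mathcal M'$. Then, for every $\epsilon>0$, there is a randomized block code with at least two messages such that:

- each message is decoded from the output of $\mathcal M^{\otimes n}$ with error at most $\epsilon$;
- the outputs of $\mathcal M'^{\otimes n}$ for different messages are within trace distance $\epsilon$.

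Keeping two messages gives

$$\chi(\mathcal M)>\chi(\mathcal M')\ \Longrightarrow\ \mathcal M\triangleright\mathcal M'. \tag{A1}$$

We also use two ways of combining pairs $(\rho_1,\sigma_1)$ and $(\rho_2,\sigma_2)$ placed on disjoint sets of copies [14, 15]. Their *parity pair* is

$$\rho=\tfrac12(\rho_1\otimes\rho_2+\sigma_1\otimes\sigma_2),\qquad\sigma=\tfrac12(\rho_1\otimes\sigma_2+\sigma_1\otimes\rho_2).$$

Since $\rho-\sigma=\frac12(\rho_1-\sigma_1)\otimes(\rho_2-\sigma_2)$, its distance is $D^{(1)}_tD^{(2)}_t$ at all times. Their *product pair* is $(\rho_1\otimes\rho_2,\sigma_1\otimes\sigma_2)$. Its distance lies between $\max_iD^{(i)}_t$ and $D^{(1)}_t+D^{(2)}_t$.

*(a)* For any pair and any partition,

$$\sum_i\max\{D_{t_{i+1}}-D_{t_i},0\}=\int_0^1\#\{i:D_{t_i}\le\theta<D_{t_{i+1}}\}\,d\theta .$$

For fixed $\theta$, the counted steps share no endpoints. They give times $a_1<b_1<\dots<a_k<b_k$ with $D_{a_i}\le\theta<D_{b_j}$ for all $i,j$. The trace distance contracts under $\Lambda^{\otimes n}$ for every channel $\Lambda$, so these times satisfy (1). The integrand is therefore at most $\nu$.

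*(b)* For each $(i,j)$ choose a pair with $D_{b_j}\ge1-\epsilon$ and $D_{a_i}\le\epsilon$. For fixed $j$, take the parity pair over all $i$. It has distance at least $(1-\epsilon)^k$ at $b_j$ and at most $\epsilon$ at every $a_i$.

Now take the product pair over $j$. It has distance at least $(1-\epsilon)^k$ at every $b_j$ and at most $k\epsilon$ at every $a_i$. Hence $B_\infty\ge k[(1-\epsilon)^k-k\epsilon]$, and we let $\epsilon\to0$.

*(c)* By (a) and (b), it suffices to show that $\Phi_b\not\preceq\Phi_a$ implies $\Phi_b\triangleright\Phi_a$. Since the dynamics is ordered, $\Phi_a=\Lambda\Phi_b$ for a channel $\Lambda$.

Take a uniform ensemble of finitely many states $\rho_x$ that span all operators, with average $\bar\rho$. Then $\chi(\Phi_t)$ is the average of the relative entropies $S(\Phi_t\rho_x\|\Phi_t\bar\rho)$, none of which increases under $\Lambda$.

Suppose that $\chi(\Phi_a)=\chi(\Phi_b)$. Then $\Lambda$ preserves each of these relative entropies. Petz's theorem [21] provides a channel $\mathcal R$, depending only on $\Lambda$ and $\Phi_b\bar\rho$, such that $\mathcal R\Lambda\Phi_b\rho_x=\Phi_b\rho_x$ for all $x$. By linearity $\Phi_b=\mathcal R\Phi_a$, a contradiction. Thus $\chi(\Phi_b)>\chi(\Phi_a)$, and (A1) applies. ∎

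### B. Proof of Theorem 2

*(a)* Divisibility gives $\nu=0$ and hence $B_\infty=0$.

Conversely, Theorem 1 of Ref. [8] states that such a dynamics is divisible if and only if all intermediate maps of $\Phi_t\otimes\Phi_t$ are positive. For a non-divisible dynamics there are therefore times $a<b$ and a state $\omega$ with $\|(\Phi_b\Phi_a^{-1})^{\otimes2}\omega\|_1>1$.

Put $X=(\Phi_a^{-1})^{\otimes2}\omega$, and let $X_m=\frac12(\rho^{\otimes m}-\sigma^{\otimes m})$ for two states $\rho\ne\sigma$. The operator $X\otimes X_m$ is Hermitian and traceless, so it is proportional to a difference of states. Its evolved trace norm is at most $1$ at time $a$. Since $\Phi_b\rho\ne\Phi_b\sigma$, we have $\|\Phi_b^{\otimes m}X_m\|_1\to1$, so the evolved norm at time $b$ exceeds $1$ for large $m$.

*A second-moment identity.* Write $\Psi_t=\Phi_t\otimes\mathrm{id}$. For a fixed observable $X$ and a state $\rho$, set

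$$Y_t=(\Psi_t^\dagger)^{-1}X,\qquad w(t)=\mathrm{tr}\,\rho_tY_t^2 .$$

Then $\dot Y_t=-\mathcal L_t^\dagger Y_t$. Direct expansion gives

$$\mathcal L^\dagger(Y^2)-(\mathcal L^\dagger Y)Y-Y\mathcal L^\dagger Y=\sum_k\gamma_k[V_k,Y]^\dagger[V_k,Y],$$

and therefore

$$\dot w(t)=\mathcal F_t(\rho,Y_t). \tag{B1}$$

*(b)* The form (3) for $n$ copies is a sum of $n$ single-copy forms, in each of which the other evolved copies serve as the ancilla. It is therefore nonnegative on $[a,b]$.

Given a pair, apply (B1) to the state $(\rho+\sigma)/2$, with $Y_b$ the sign of $\rho_b-\sigma_b$. This gives $w(a)\le w(b)\le1$. Moreover,

$$D_b=\tfrac12\mathrm{tr}\,Y_b(\rho_b-\sigma_b)=\tfrac12\mathrm{tr}\,Y_a(\rho_a-\sigma_a).$$

Let $P$ and $P'$ be the distributions of the outcome $y$ when $Y_a$ is measured on $\rho_a$ and $\sigma_a$. By the Cauchy–Schwarz inequality,

$$D_b^2\le\sum_yy^2\frac{P+P'}2\ \sum_y\frac{(P-P')^2}{2(P+P')}\le w(a)D_a\le D_a .$$

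The remaining parts rest on a lemma in which the two times may come in either order.

**Lemma 1.** If $w(b)<w(a)$ for some $X$ and some full-rank $\rho$, and $Q(\Phi_b)>0$, then $\Phi_b\triangleright\Phi_a$.

*Proof.* An invertible channel maps positive definite operators to positive definite operators, since otherwise its whole image would be supported on a proper subspace. Define

$$Z=\Psi_a^{-1}(Y_a\rho_a),\qquad Z_t=\Psi_tZ,\qquad v(t)=\mathrm{tr}\,Z_t\rho_t^{-1}Z_t^\dagger .$$

Then $v(a)=w(a)$, and $\mathrm{tr}\,Y_tZ_t=\mathrm{tr}\,XZ=w(a)$ for all $t$. The Cauchy–Schwarz inequality gives $w(a)^2\le w(b)v(b)$. Hence $v(b)>v(a)$.

Choose an operator $K>Z\rho^{-1}Z^\dagger$ and add one qubit to the ancilla. Consider the equiprobable states

$$\omega_\pm\propto\begin{pmatrix}\rho&\pm\sqrt\epsilon\,Z^\dagger\\ \pm\sqrt\epsilon\,Z&\epsilon K\end{pmatrix}.$$

Their outputs are unitarily equivalent. Before normalization, the average output is $\mathrm{diag}(\rho_t,\epsilon K_t)$, with $K_t=\Psi_tK$. Its entropy is $S(\rho_t)+\epsilon\ln(1/\epsilon)\,\mathrm{tr}K_t+O(\epsilon)$.

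The unnormalized output of $\omega_+$ equals $C\,\mathrm{diag}(\rho_t,\epsilon\Sigma_t)\,C^\dagger$, where

$$C=\begin{pmatrix}1&0\\ \sqrt\epsilon\,Z_t\rho_t^{-1}&1\end{pmatrix},\qquad\Sigma_t=K_t-Z_t\rho_t^{-1}Z_t^\dagger>0 .$$

By the min–max principle, the lower half of its spectrum is that of $\epsilon\Sigma_t$, up to factors $1+O(\sqrt\epsilon)$. By interlacing, the eigenvalues in the upper half are at least those of $\rho_t$. The total trace is $1+O(\epsilon)$, so they exceed those of $\rho_t$ by $O(\epsilon)$. The entropy of this output is thus $S(\rho_t)+\epsilon\ln(1/\epsilon)\,\mathrm{tr}\,\Sigma_t+O(\epsilon)$.

Subtracting the two entropies and normalizing,

$$\chi_t=v(t)\,\epsilon\ln(1/\epsilon)+O(\epsilon).$$

For small $\epsilon$ we have $\chi_b>\chi_a$, and (A1) gives $\Phi_b\otimes\mathrm{id}\triangleright\Phi_a\otimes\mathrm{id}$.

It remains to remove the ancillas from a pair that realizes this relation. Since $Q(\Phi_b)>0$, they can be encoded in further copies of the system and recovered at time $b$ with arbitrarily small error in diamond norm [22]. The distance at $b$ then drops by an arbitrarily small amount. The distance at $a$ cannot grow, because encoding followed by evolution is a channel acting on the ancillas. ∎

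*(c)* By continuity we may take $\rho$ of full rank with $\mathcal F_\tau(\rho,Y)<0$. With $X=\Psi_\tau^\dagger Y$, Eq. (B1) shows that $w$ is strictly decreasing near $\tau$. The capacity stays positive near $\tau$, because the coherent information of a fixed block input is continuous in $t$. Lemma 1 gives the claim.

*(d)* There is now also a second function $w$ that is strictly increasing near $\tau$. By Lemma 1, $\Phi_t\triangleright\Phi_{t'}$ for any two distinct times near $\tau$. Theorem 1(b) then applies with every $k$. ∎

### C. Proof of Theorem 3

Consider a step from time $a$ to time $b$ in a partition. If $\Phi_b\preceq\Phi_a$, the mutual information does not increase. Otherwise $\Phi_a=\Lambda\Phi_b$.

In the second case, dilate $\Phi_b$ to an isometry with output $B$ and environment $E$. Dilate $\Lambda$ to an isometry from $B$ to an output $B'$ and an environment $F$. With ancilla $A$, the gain in mutual information is $I(A:F|B')$.

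By strong subadditivity, the gain can only grow when $A$ is enlarged to purify the input. For a pure state on $AB'FE$ it equals

$$S(F|B')+S(F|E).$$

This is a concave function of the input state of the system. For $n$ copies, strong subadditivity gives

$$S(F^n|B'^n)+S(F^n|E^n)\le\sum_{j=1}^n\big[S(F_j|B'_j)+S(F_j|E_j)\big].$$

The $j$th term is the single-copy gain for the purified $j$th marginal of the input, and this marginal is the same for all steps. Summing over the steps gives $\mathcal N_{\rm LFS}(\Phi^{\otimes n})\le n\,\mathcal N_{\rm I}(\Phi)$. Tensor powers of pure states give $\mathcal N_{\rm I}(\Phi^{\otimes n})\ge n\,\mathcal N_{\rm I}(\Phi)$. Together with $\mathcal N_{\rm I}\le\mathcal N_{\rm LFS}$, this proves the theorem. ∎

### D. Finite numbers of dephasing qubits

The next lemma is a standard random-coding and resolvability estimate (compare Ref. [23]), with explicit constants.

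**Lemma 2.** Let $0<R<\ln2$ and $M=\lceil e^{mR}\rceil$. Let $\rho$ and $\sigma$ each be a uniform mixture of $M$ strings of $m$ qubits in the basis $|\pm\rangle$, with all $2M$ strings drawn independently and uniformly. For any $q$ with $\Delta=|Q(q)-R|>0$,

$$\mathbb E D\ge1-\frac8{m\Delta^2}\ \text{ if }Q(q)>R,\qquad\mathbb E D\le\frac8{m\Delta^2}\ \text{ if }Q(q)<R .$$

*Proof.* In this basis the channel adds an error string $e$ of independent bits with flip probability $p$. Call its distribution $W$ and put $\iota(e)=\ln[2^mW(e)]$. This variable has mean $mQ$ and variance

$$m\,p(1-p)\ln^2\frac{1-p}p=m\frac{z^2}{\cosh^2z}\le m,\qquad z=\tfrac12\ln\frac{1-p}p .$$

By Chebyshev's inequality, $\iota$ deviates from its mean by $m\Delta/2$ or more with probability at most $4/(m\Delta^2)$. Note also that $\Delta<1$.

Suppose that $Q>R$. Given the output $y$, guess $\rho$ if one of its strings $x$ has $\iota(y\oplus x)>mR+m\Delta/2$. Under $\rho$ this fails with probability at most $4/(m\Delta^2)$. Under $\sigma$ the strings of $\rho$ are uniform and independent of $y$. The guess is then wrong with probability at most

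$$Me^{-mR-m\Delta/2}\le2e^{-m\Delta/2}\le4/(m\Delta^2).$$

This proves the first bound.

Suppose that $Q<R$. Let $W_1$ be the restriction of $W$ to the set where $\iota\le mR-m\Delta/2$. The remainder contributes at most $4/(m\Delta^2)$ to $D$. At each $y$, the difference of the two outputs under $W_1$ has mean zero and variance at most

$$\frac2M\,2^{-m}\sum_eW_1(e)^2\le2\cdot4^{-m}e^{-m\Delta/2}.$$

Summing the standard deviations over $y$, this part contributes at most $e^{-m\Delta/4}\le4/(m\Delta^2)$ to $\mathbb ED$. ∎

*Proof of Proposition 1.*

(i) For a fixed pair, $D$ is a nondecreasing function of $q$. The channel is a mixture of fixed unitaries with weights $W(e)$, whose Fisher information in $q$ is $n/(1-q^2)$. Hence

$$dD/dq\le\sum_e|\partial_qW(e)|\le\sqrt{n/(1-q^2)}.$$

Integrating over the revivals gives the claim.

(ii) Apply Lemma 2 with $m=n$. The expected sum of the $k$ increments is at least $k[1-16/(n\Delta^2)]$, so some realization attains this value.

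(iii) Decompose a two-qubit operator as $X=X_0+X_1+X_2$, where $X_j$ is off-diagonal in exactly $j$ qubits. Dephasing multiplies $X_j$ by $q^j$. The projections $\mathcal EX=X_0+X_2$ and $\mathcal OX=X_1$ are the half-sum and half-difference of the identity and conjugation by $\sigma_z\otimes\sigma_z$. Therefore, for real $x,y$,

$$\|(x\mathcal E+y\mathcal O)X\|_1\le\max\{|x|,|y|\}\,\|X\|_1 .$$

Let $q_a<q_b\le\sqrt2-1$ and $\mu=(1-q_b^2)/(1-q_a^2)$. Checking on each $X_j$ shows that

$$\Phi_b^{\otimes2}=(\mu\mathcal E+\mathcal O)\Phi_a^{\otimes2}+(1-\mu)\mathcal E+(q_b-q_a)\mathcal O .$$

Since $q_a+q_b\le1-q_a^2$, we have $0\le1-\mu\le q_b-q_a$. It follows that $D_b-D_a\le q_b-q_a$, so $B_2\le\int u\,d\theta$. The one-qubit pair $|\pm\rangle$ attains this value, and hence $B_2=B_1$.

The pair $|{+}{+}{+}\rangle,|{-}{-}{-}\rangle$ has $D=(3q-q^3)/2$. Its slope is at least $3(\sqrt2-1)$ for $q\le\sqrt2-1$, which gives the bound on $B_3$. ∎

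*Proof of Proposition 2.*

For the upper bound, note that $\dot\Gamma_\pm(0)=0$ and $\ddot\Gamma_\pm(0)>0$. Both functions therefore increase on an initial interval $[0,t_1]$, where $D_t$ cannot increase. On $[t_1,T]$ they are bounded away from zero. The Fisher-information argument of (i), applied to the $2n$ Gaussian variables, gives

$$|\dot D_t|^2\le\frac n2\sum_\pm(\dot\Gamma_\pm/\Gamma_\pm)^2=O(n).$$

For the lower bound, put $Q_\pm=Q(q_\pm)$. After exchanging the labels if necessary, there are $c>0$ and an interval $[\tau_0,\tau_0+\ell]$ on which $\dot Q_+\le-c$ and $\dot Q_-\ge c$. Fix $k$ and set $\delta=\ell/(4k)$ and $\tau_j=\tau_0+j\delta$.

For $0\le i<k$, let unit $i$ be the parity pair of two independent random pairs from Lemma 2:

- one on $m$ copies restricted to the $+$ subspace, with $R=Q_+(\tau_{4i+3})$;
- one on $m$ copies restricted to the $-$ subspace, with $R=Q_-(\tau_{4i+1})$.

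Choose $m=\lceil80/(c\delta)^2\rceil$, so that $\epsilon=8/[m(c\delta)^2]\le1/10$. Take the product pair of all $k$ units.

At time $\tau_{4i+2}$, both capacities in unit $i$ exceed their rates by at least $c\delta$. The expected distance is therefore at least $1-2\epsilon$.

At time $\tau_{4j}$, one capacity in each unit lies below its rate by at least $(4l+1)c\delta$. Here $l=i-j$ for $i\ge j$, and $l=j-i-1$ for $i<j$. The expected distance is therefore at most

$$2\epsilon\sum_{l\ge0}(4l+1)^{-2}\le3\epsilon .$$

Some realization thus has total increase at least $k(1-5\epsilon)\ge k/2$. It uses $2km=O(k^3)$ copies, and the monotonicity of $B_n$ completes the proof. ∎
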